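\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{The skew Brownian permutons on the whole parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The skew Brownian permutons are random permutons indexed by $(\rho,q)\in(-1,1]\times[0,1]$. Borga, who constructed them, asked for an extension to $\rho=-1$ and proposed the Mallows permutons as a candidate. We determine all limit points of the family. The Mallows permutons are not among them.

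As $\rho\to-1$, the permuton collapses to a diagonal unless $q-1/2=O(\sqrt{1+\rho})$. In this window the limits are deterministic, and they are obtained by projecting the area measure of the round sphere in two directions. The expected distance to the limit is of exact order $(1+\rho)^{1/4}$.

We also prove that the law depends continuously on the parameters. This includes $\rho=1$, where the defining equations lose pathwise uniqueness. Thus the permutons built from $\gamma$-Liouville quantum gravity interpolate between the round sphere at $\gamma=0$ and the Brownian separable permutons at $\gamma=2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Limits of random permutations}

Permutons describe the diagrams of large permutations. They are the probability measures on $[0,1]^2$ with uniform marginals, and they form a compact space for the weak topology. We metrize it by
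\[
\dist(\mu,\nu)=\int_0^1\!\!\int_0^1|F_\mu(a,c)-F_\nu(a,c)|\,da\,dc,\qquad F_\mu(a,c)=\mu([0,a]\times[0,c]).
\]
Let $\Perm_k(\mu)$ be the permutation formed by $k$ independent points of law $\mu$. The \emph{inversion density} of $\mu$ is $\P(\Perm_2(\mu)=21)$. Random permutons $\bm\mu_n$ converge in distribution to $\bm\mu$ if and only if $\Perm_k(\bm\mu_n)$ converges in distribution to $\Perm_k(\bm\mu)$ for every $k$ \cite[Theorem 2.5]{BBFGMP}.

\subsection{The skew Brownian permutons}

We recall the construction of \cite{Bor}. Let $(X,Y)$ be a Brownian excursion of duration one in the non-negative quadrant, with correlation $\rho\in(-1,1]$, and let $q\in[0,1]$. For $s\in(0,1)$ consider the \emph{skew perturbed Tanaka equation}
\begin{equation}\label{eq:sde}
dZ^{(s)}=\one_{\{Z^{(s)}>0\}}\,dY-\one_{\{Z^{(s)}\le0\}}\,dX+(2q-1)\,dL^{(s)},\qquad Z^{(s)}(s)=0,
\end{equation}
where $L^{(s)}$ is the symmetric local time of $Z^{(s)}$ at zero. For $\rho<1$ there is a unique strong solution, jointly measurable in $s$ \cite[Theorem 1.7]{Bor}.

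For $\rho=1$ we have $X=Y=e$, uniqueness fails, and a solution is selected by hand. Each local minimum of $e$ receives an independent sign, equal to $+1$ with probability $q$, and
\begin{equation}\label{eq:signs}
Z^{(s)}(t)=\Big(e(t)-\min_{[s,t]}e\Big)\cdot\Big(\text{sign attached to the minimum of $e$ on $[s,t]$}\Big).
\end{equation}
In both cases $\bm\mu_{\rho,q}=(\Id,\varphi)_*\Leb$, where
\begin{equation}\label{eq:phi}
\varphi(t)=\Leb\{s<t:Z^{(s)}(t)<0\}+\Leb\{s>t:Z^{(t)}(s)\ge0\}.
\end{equation}
This is a permuton for all $(\rho,q)\in(-1,1]\times[0,1]$ \cite[Theorem 1.11]{Bor}. By \cite[Lemma 3.2 and Section 3.2]{Bor}, almost surely, for almost all $s<t$,
\begin{equation}\label{eq:inv}
Z^{(s)}(t)\ne0,\qquad\text{and}\qquad \varphi(s)>\varphi(t)\iff Z^{(s)}(t)>0 .
\end{equation}
The following is known about the dependence on the parameters.
\begin{itemize}
\item The permuton $\bm\mu_{-1/2,1/2}$ is the limit of Baxter permutations \cite{BM}. The permuton $\bm\mu_{1,q}$ is the biased Brownian separable permuton of parameter $1-q$ \cite[Theorem 1.12]{Bor}.

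\item For $\rho<1$, the permuton is encoded by a $\gamma$-Liouville quantum gravity (LQG) sphere with two space-filling SLE curves at an angle $\theta\in[0,\pi]$ \cite[Theorem 1.17]{Bor}. Measure the angle so that $\theta=0$ gives the increasing diagonal. Then the expected inversion density is $\theta/\pi$ \cite{BHSY}. With $\alpha=\pi\gamma^2/4$, the relation between $q$ and $\theta$ found by Ang, Sun and Yu \cite{ASY} reads
\begin{equation}\label{eq:param}
\rho=-\cos\alpha,\qquad 2q-1=\tan\frac\alpha2\,\tan\Big(\Big(1-\frac\alpha\pi\Big)\Big(\theta-\frac\pi2\Big)\Big).
\end{equation}

\item Borga and Gwynne \cite{BG} showed that the laws of $\bm\mu_{\rho,q}$ for distinct $(\rho,q)\in(-1,1]\times(0,1)$ are mutually singular.

\item There is no excursion of correlation $-1$. Problem 6 in \cite[Section 1.6]{Bor} asks for a construction at $\rho=-1$, for instance as a limit, and suggests the Mallows permutons of \cite{Starr}. The parameter diagram in \cite[Section 1.3.1]{BDG} also places the Mallows permutons on this edge.
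\end{itemize}
We know of no earlier result on the limits $\rho\to\pm1$ of $\bm\mu_{\rho,q}$.

\subsection{The missing edge: the spherical permutons}

Let $(\xi,\zeta)\in\R^2$ have density $\pi^{-1}(1+\xi^2+\zeta^2)^{-2}$. This is the normalized area measure of the round sphere in stereographic coordinates. Its projection on any direction has distribution function
\[
\Phi(y)=\frac12\Big(1+\frac{y}{\sqrt{1+y^2}}\Big).
\]

\begin{defn}
For $\theta\in[0,\pi]$, the \emph{spherical permuton} $\nu_\theta$ is the law of $\big(\Phi(\xi),\Phi(\xi\cos\theta+\zeta\sin\theta)\big)$.
\end{defn}

Statisticians know $\nu_\theta$ as the Student copula with two degrees of freedom and correlation parameter $\cos\theta$. It is continuous in $\theta$, and $\nu_0$ and $\nu_\pi$ are the two diagonals. By rotation invariance its inversion density is $\theta/\pi$. For $\theta\in(0,\pi)$ its density at $(\Phi(\xi_1),\Phi(\xi_2))$ is
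\begin{equation}\label{eq:dens}
\frac{4\sin^3\theta\,(1+\xi_1^2)^{3/2}(1+\xi_2^2)^{3/2}}{\pi\,(\sin^2\theta+\xi_1^2+\xi_2^2-2\xi_1\xi_2\cos\theta)^2},
\end{equation}
which is unbounded along $\xi_1=\xi_2\to\infty$.

\subsection{Main results}

We use \eqref{eq:param} only as a change of coordinates. It defines $q=q(\alpha,\theta)$ for $\alpha\in(0,\pi)$ and extends continuously by $q(\pi,\theta)=\theta/\pi$. For each $\alpha\in(0,\pi]$, the map $\theta\mapsto q(\alpha,\theta)$ is an increasing bijection from $[0,\pi]$ to $[0,1]$. Set
\[
\bm\nu_{\alpha,\theta}=\bm\mu_{-\cos\alpha,\,q(\alpha,\theta)}\quad\text{for }\alpha\in(0,\pi],\qquad \bm\nu_{0,\theta}=\nu_\theta .
\]

\begin{thm}\label{thm:main}
The law of $\bm\nu_{\alpha,\theta}$ is a continuous function of $(\alpha,\theta)$ on the closed square $[0,\pi]^2$.
\end{thm}

In the original parameters this gives a complete answer to Borga's question.

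\begin{cor}\label{cor:main}
\begin{enumerate}
\item The law of $\bm\mu_{\rho,q}$ is continuous on $(-1,1]\times[0,1]$.
\item Let $\rho_n\to-1$ and $q_n\in[0,1]$. Then $\bm\mu_{\rho_n,q_n}$ converges in distribution if and only if
\[
(2q_n-1)\sqrt{\frac{2}{1+\rho_n}}
\]
has a limit in $[-\infty,\infty]$. If this limit is $-\cot\theta$ with $\theta\in[0,\pi]$, then $\bm\mu_{\rho_n,q_n}\to\nu_\theta$ in probability.
\item The closure of the set of laws of skew Brownian permutons is obtained by adding the spherical permutons. It is homeomorphic to a closed disc. It contains no Mallows permuton of finite parameter, and in particular not the Lebesgue measure.
\end{enumerate}
\end{cor}

We also find the order of the error at the new edge. Note that $\sqrt\alpha$ is of order $(1+\rho)^{1/4}$.

\begin{thm}\label{thm:rate}
For every $\theta_0\in(0,\pi/2)$ there are $\alpha_0,c,C>0$ such that, for $\alpha\in(0,\alpha_0]$ and $\theta\in[\theta_0,\pi-\theta_0]$,
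\[
c\sqrt\alpha\le\E\big[\dist(\bm\nu_{\alpha,\theta},\nu_\theta)\big]\le C\sqrt\alpha .
\]
\end{thm}

\subsection{Relations with Liouville quantum gravity and earlier methods}

Together with \cite[Theorem 1.17]{Bor} and \cite{ASY}, our results describe the SLE/LQG permuton of angle $\theta\in(0,\pi)$ at both ends of the range $\gamma\in(0,2)$. As $\gamma\to0$ it converges to $\nu_\theta$, at speed $\gamma$. This agrees with the usual semiclassical picture, in which the surface becomes round and flow lines become straight. As $\gamma\to2$ it converges to the Brownian separable permuton of parameter $1-\theta/\pi$. The closest earlier result is the description of the limit $\gamma\to2$ for a single curve by Aru, Holden, Powell and Sun \cite{AHPS}.

The proofs of Theorems \ref{thm:main} and \ref{thm:rate} do not use SLE or LQG. For $|\rho|<1$ continuity follows from tightness and pathwise uniqueness, in the manner of Kaneko and Nakao \cite{KN}. At $\rho=1$ we replace uniqueness by a non-crossing argument. It identifies the limit with \eqref{eq:signs}, the flow of Le Jan and Raimond \cite{LR} and Hajri \cite{Haj}. This is done in Section \ref{sec:stab}.

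Near $\rho=-1$ the excursion is a linear image of an excursion in a thin cone. Its modulus is almost deterministic and its argument oscillates quickly. We use Khasminskii's averaging principle \cite{Kha} in a quantitative form, with correctors as in \cite{PSV}. The local time is removed by a piecewise linear change of variables, as in \cite{HS} and \cite[Proposition 2.2]{Bor}. In suitable coordinates, the occupation measure of the argument becomes the round measure and the averaged solutions of \eqref{eq:sde} become parallel lines. This is done in Sections \ref{sec:thin} and \ref{sec:proofs}.

\subsection{Open problems}

\begin{enumerate}
\item \textbf{Critical LQG.} We obtain $\bm\mu_{1,q}$ as a limit of subcritical LQG permutons, but we do not construct it on a critical surface. That question is Problem 7 of \cite{Bor}; see also the survey \cite{BFW}.
\item \textbf{Fluctuations.} Does $\alpha^{-1/2}(\bm\nu_{\alpha,\theta}-\nu_\theta)$ have a Gaussian limit? Is the upper bound in Theorem \ref{thm:rate} uniform over $\theta\in[0,\pi]$?
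\end{enumerate}

\section{Stability of the skew perturbed Tanaka equations}\label{sec:stab}

For $\alpha\in(0,\pi]$ define the linear map
\[
T_\alpha(re^{i\phi})=\big(r\sin\phi,\;r\sin(\alpha-\phi)\big).
\]
It sends a standard planar Brownian motion to one of correlation $-\cos\alpha$. It also sends the Brownian excursion $W$ in the cone $\mathcal C_\alpha=\{re^{i\phi}:r>0,\ 0<\phi<\alpha\}$ to the excursion $(X,Y)$ of correlation $-\cos\alpha$. The facts about $W$ that we need are in Appendix \ref{app}.

\subsection{The Brownian motion case}

Fix $0<t_1<\dots<t_k<1$. Let $B$ be a standard planar Brownian motion started from $0$ at time $t_1$, and drive \eqref{eq:sde} by $(X,Y)=T_\alpha B$.

For $\alpha<\pi$, \cite[Theorem 2.1]{Bor} states that the solution is unique in any filtration for which $B$ is a Brownian motion. It is an adapted function of the increments of $B$ after time $s$, and it is a skew Brownian motion of parameter $q$. For $\alpha=\pi$ we use \eqref{eq:signs} with $e=\operatorname{Im}B$. In both cases put
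\[
\Sigma_{\alpha,q}=\big(\one\{Z^{(t_i)}(t_j)>0\}\big)_{1\le i<j\le k}.
\]

Write $\beta=2q-1$. For a solution $Z$, put $J=\one_{\{Z>0\}}$. The equation and Tanaka's formula give
\begin{equation}\label{eq:tanaka}
\begin{aligned}
Z&=M+\beta L,& dM&=J\,dY-(1-J)\,dX,\\
|Z|&=M'+L,& dM'&=J\,dY+(1-J)\,dX.
\end{aligned}
\end{equation}
Here $M$ and $M'$ are Brownian motions by L\'evy's theorem. By \cite{HS}, the equation $Z=M+\beta L$ determines $Z$ as a function of $M$, and $Z$ is a skew Brownian motion. In particular, for fixed $t>s$, the variable $J(t)$ is Bernoulli$(q)$ and independent of the process $|Z|$.

\begin{lem}\label{lem:limit}
Let $\alpha_n<\pi$ and $(\alpha_n,q_n)\to(\alpha,q)\in(0,\pi]\times(0,1)$. Let $Z_n^i$ be the solution started at time $t_i$ with parameters $(\alpha_n,q_n)$. Then $(B,Z_n^1,\dots,Z_n^k)$ is tight. In every subsequential limit $(B,Z^1,\dots,Z^k)$, the process $B$ is a Brownian motion in the joint filtration, and each $Z^i$ solves \eqref{eq:sde} with parameters $(\alpha,q)$. Moreover,
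\begin{equation}\label{eq:noncross}
Z^i(t_l)\,\big(Z^i(t)-Z^l(t)\big)\ge0\qquad\text{for }i<l\text{ and }t\ge t_l .
\end{equation}
\end{lem}

\begin{proof}
The processes $M_n^i$ and $M_n'^{\,i}$ are Brownian motions, and $L_n^i$ is the running maximum of $-M_n'^{\,i}$ by Skorokhod's lemma. So all processes in \eqref{eq:tanaka} are jointly tight. Take a joint limit. Independence of the future increments of $B$ from the past is preserved.

For bounded continuous $f$, the integral $\int f(Z_n^i)\,dB$ converges jointly to $\int f(Z^i)\,dB$ \cite[Theorem 2.2]{KP}. Each $|Z_n^i|$, and hence $|Z^i|$, is a reflected Brownian motion. So replacing $\one_{(0,\infty)}$ by a continuous function that differs from it only on $[0,\eps]$ changes these integrals by $O(\sqrt\eps)$ in $L^2$, on bounded time intervals and uniformly in $n$. Therefore \eqref{eq:tanaka} holds in the limit, with a continuous non-decreasing process $L^i$ such that $\int|Z^i|\,dL^i=0$. Applying Tanaka's formula to the first line of \eqref{eq:tanaka} and comparing with the second shows that $L^i$ is the symmetric local time of $Z^i$.

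Finally, follow $Z_n^l$ from time $t_l$ until it meets $Z_n^i$, and follow $Z_n^i$ afterwards. This is an adapted solution started at time $t_l$, so it equals $Z_n^l$. Thus the two solutions merge when they meet, and \eqref{eq:noncross} holds for each $n$. It is a closed condition.
\end{proof}

\begin{prop}\label{prop:bm}
If $(\alpha_n,q_n)\to(\alpha,q)$ in $(0,\pi]\times[0,1]$, then $(B,\Sigma_{\alpha_n,q_n})$ converges in distribution to $(B,\Sigma_{\alpha,q})$.
\end{prop}

\begin{proof}
The entries of $\Sigma_{\alpha_n,q_n}$ are Bernoulli$(q_n)$, which settles the case $q\in\{0,1\}$. If $\alpha_n=\pi$ for all $n$, the conditional probabilities given $B$ are polynomials in $q_n$, and the claim is again clear.

We may therefore take a subsequential limit as in Lemma \ref{lem:limit}. Since $Z^i(t_j)\neq0$ a.s.\ for $i<j$, the signs converge. If $\alpha<\pi$, pathwise uniqueness identifies each $Z^i$ and we are done.

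Let $\alpha=\pi$, so that $X=Y=e=\operatorname{Im}B$. Then $M'^{\,i}=e-e(t_i)$, and Skorokhod's lemma gives
\begin{equation}\label{eq:modulus}
|Z^i(t)|=e(t)-\min_{[t_i,t]}e .
\end{equation}

\emph{The signs of consecutive pairs.} Put $\epsilon_l=\one\{Z^l(t_{l+1})>0\}$. The martingales $M^l=\int\sgn(Z^l)\,de$ and $\operatorname{Re}B-\operatorname{Re}B(t_l)$ are orthogonal, so they are independent Brownian motions from time $t_l$ on. Now $Z^l$ is a function of $M^l$, and $e-e(t_l)=|Z^l|-L^l$ is a function of $|Z^l|$. Hence $\epsilon_l$ is Bernoulli$(q)$ and independent of the increments of $B$ after $t_l$.

For each $n$, the restrictions of $(B-B(t_l),Z_n^l)$ to $[t_l,t_{l+1}]$ are independent for different $l$, because the solutions are strong. This persists in the limit. So $\epsilon_1,\dots,\epsilon_{k-1}$ are i.i.d.\ and independent of $B$.

\emph{Coalescence.} For $i<l$ let $T=\inf\{t\ge t_l:Z^i(t)=0\}$. By \eqref{eq:modulus}, $Z^l(T)=0$ too. Given the past at time $T$, both $Z^i(T+\cdot)$ and $Z^l(T+\cdot)$ are skew Brownian motions of parameter $q$ started from $0$. By \eqref{eq:noncross} they are ordered, in a direction that is known at time $t_l\le T$. Two ordered processes with the same law are equal. So $Z^i=Z^l$ after time $T$.

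Now let $i<j$, and suppose that the minimum of $e$ on $[t_i,t_j]$ is attained at $\tau\in(t_l,t_{l+1})$. Then $Z^i(\tau)=0$, so $Z^i(t_j)=Z^l(t_j)$. By \eqref{eq:modulus}, $Z^l$ has no zero in $(\tau,t_j]$. Therefore $\one\{Z^i(t_j)>0\}=\epsilon_l$. This is exactly the conditional law of $\Sigma_{\pi,q}$ given $B$.
\end{proof}

\subsection{The Brownian excursion case}

\begin{prop}\label{prop:cont}
The law of $\bm\mu_{\rho,q}$ is continuous on $(-1,1]\times[0,1]$.
\end{prop}

\begin{proof}
The solutions driven by the excursion are obtained by applying the same rule to its increments \cite[Section 2]{Bor}. By Proposition \ref{prop:app}, the increments of $W$ on $[t_1,t_k]$ have a density $\overline D_\alpha$ with respect to those of $B$, and $\alpha\mapsto\overline D_\alpha$ is continuous in $L^1$. So under the excursion law, the array of signs takes a given value $\mathsf s$ with probability
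\[
\E\big[\overline D_\alpha(B)\,\one\{\Sigma_{\alpha,q}=\mathsf s\}\big].
\]
Approximate $\overline D_\alpha$ in $L^1$ by bounded continuous functions. Proposition \ref{prop:bm} then shows that this probability is continuous in $(\alpha,q)$.

By \eqref{eq:inv}, this array lists the inversions of $\Perm_k(\bm\mu_{\rho,q})$ when $t_1<\dots<t_k$ are ordered uniform variables. By dominated convergence, the law of $\Perm_k(\bm\mu_{\rho,q})$ is continuous for every $k$.
\end{proof}

\section{The skew perturbed Tanaka equation in a thin cone}\label{sec:thin}

Fix $\theta_0\in(0,\pi/2)$, let $\theta\in[\theta_0,\pi-\theta_0]$, and let $\alpha>0$ be small. The constants $c,C$ and those implicit in $O(\cdot)$ depend only on $\theta_0$. We write $\|\cdot\|_2$ for the norm of $L^2(\P)$, and
\[
\lambda=-\cot\theta,\qquad \sigma(t)=\sqrt{t(1-t)},\qquad m(x)=2\sin^2\pi x,\qquad F(x)=\int_0^xm=x-\frac{\sin2\pi x}{2\pi}.
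\]
By \eqref{eq:param},
\begin{equation}\label{eq:beta}
\beta_0:=2q(\alpha,\theta)-1=\tfrac12\alpha\lambda+O(\alpha^2).
\end{equation}

\subsection{The averaged equation and the round sphere}

For $(t,x)\in(0,1)^2$ put
\[
\xi(t)=\frac{2t-1}{2\sigma(t)},\qquad \zeta(t,x)=-\frac{\cot\pi x}{2\sigma(t)},\qquad \psi_\theta(t,x)=\Phi\big(\xi(t)\cos\theta+\zeta(t,x)\sin\theta\big).
\]
The function $\psi_\theta(t,\cdot)$ is an increasing bijection of $(0,1)$. The drift that will appear below is
\[
b(t,w,x)=\big(\one_{\{x<w\}}-w\big)\frac{\sigma'}{\sigma}+\big(2\cdot\one_{\{x<w\}}-1\big)\frac{\lambda\cot\pi x}{4\sigma^2}.
\]
Since $m(x)\cot\pi x=\sin2\pi x$, its average for $w\in[0,1]$ is
\[
\bar b(t,w)=\int_0^1b(t,w,x)\,m(x)\,dx=-\frac{\sigma'}{\sigma}\,\frac{\sin2\pi w}{2\pi}+\frac{\lambda\sin^2\pi w}{2\pi\sigma^2}.
\]
Note that $\sigma'/\sigma=(1-2t)/(2\sigma^2)$, so $|\bar b|\le C\sigma^{-2}$. Let $\Psi_{s,t}$ be the flow of $w'=\bar b(t,w)$ on $[0,1]$. It fixes $0$ and $1$.

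\begin{lem}\label{lem:geom}
\begin{enumerate}
\item The map $(t,x)\mapsto(t,\psi_\theta(t,x))$ sends $m(x)\,dt\,dx$ to $\nu_\theta$.
\item The function $\psi_\theta$ is constant along the trajectories of $\Psi$.
\item For $s<t$ we have $0\le\partial_x\Psi_{s,t}\le C\big(\sigma(s)^{-1}+\sigma(t)^{-1}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Phi(\xi(t))=t$, $\;1+\xi^2=1/(4\sigma^2)$ and $\xi'=1/(4\sigma^3)$. With $z=-\cot\pi x=2\sigma\zeta$,
\[
m(x)\,dt\,dx=4\sigma^3d\xi\cdot\frac{2\,dz}{\pi(1+z^2)^2}=\frac{d\xi\,d\zeta}{\pi(1+\xi^2+\zeta^2)^2}.
\]
This proves the first claim.

Along a trajectory $w$, the function $z=-\cot\pi w$ satisfies $z'=z\sigma'/\sigma+\lambda/(2\sigma^2)$. Hence $(z/2\sigma)'=\lambda\xi'$. So $\zeta-\lambda\xi$ is constant, which is the second claim.

In particular $z(t)=a\,z(s)+a_1$, where $a=\sigma(t)/\sigma(s)$ and $a_1=2\lambda\sigma(t)(\xi(t)-\xi(s))$. As $|a_1|\le|\lambda|(1+a)$,
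\[
\partial_x\Psi_{s,t}=a\,\frac{1+z(s)^2}{1+z(t)^2}=\frac{a^2+(z(t)-a_1)^2}{a\,(1+z(t)^2)}\le\frac{a^2+1+a_1^2}{a}\le C\Big(a+\frac1a\Big).\qedhere
\]
\end{proof}

\subsection{The fast variable}

Let $p=\pi/\alpha$ and write the cone excursion as
\[
W(t)=\sqrt{2p}\,R(t)\,e^{i\alpha x(t)},\qquad x(t)\in(0,1).
\]
Let $(\mathcal F_t)$ be its filtration. By Proposition \ref{prop:app}, for fixed $t$ the variables $R(t)$ and $x(t)$ are independent, $x(t)$ has density $m$, and $2pR^2/\sigma^2$ is chi-square with $2p+2$ degrees of freedom. Hence
\begin{equation}\label{eq:moments}
\E\Big[\frac{\sigma^2}{R^2}\Big]=1,\qquad\Big\|\frac{\sigma^2}{R^2}-1\Big\|_2=\frac1{\sqrt{p-1}}\le C\sqrt\alpha,\qquad\E\Big[\frac1{\sin^2\pi x}\Big]=2 .
\end{equation}

From now on we divide $X,Y,Z,L$ by $\sqrt{2\pi\alpha}$. This changes neither the signs of $Z$ nor the relations \eqref{eq:tanaka}. Then
\[
X=\frac{R\sin(\alpha x)}\alpha,\qquad Y=\frac{R\sin(\alpha(1-x))}\alpha,\qquad S:=X+Y=R\,(1+O(\alpha^2)).
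\]
It\^o's formula and \eqref{eq:W} give
\begin{align}
dx&=\frac{dB^x}{\sqrt{2\pi\alpha}\,R}+\frac{\cot\pi x}{2\alpha R^2}\,d\tau,\label{eq:dx}\\
dX&=\frac{dB^X}{\sqrt{2\pi\alpha}}+\Big(\frac{\sin(\alpha x)+\cos(\alpha x)\cot\pi x}{2\alpha R}-\frac X{1-\tau}\Big)d\tau,\label{eq:dX}\\
dY&=\frac{dB^Y}{\sqrt{2\pi\alpha}}+\Big(\frac{\sin(\alpha(1-x))-\cos(\alpha(1-x))\cot\pi x}{2\alpha R}-\frac Y{1-\tau}\Big)d\tau.\label{eq:dY}
\end{align}
Here $\tau$ is the time variable, $B^x,B^X,B^Y$ are standard Brownian motions, and $B^X,B^Y$ have correlation $-\cos\alpha$. By \eqref{eq:dx}, a smooth function $g(x)$ has drift
\[
\frac{\mathcal Gg}{4\pi\alpha R^2},\qquad\text{where}\qquad\mathcal Gg=\frac{(mg')'}{m}.
\]

Fix $0<s<t<1$ and put
\[
\ell=1+\int_s^t\sigma^{-2}\,d\tau,\qquad \omega=\sigma(s)^{-1}+\sigma(t)^{-1}.
\]
We call a process $N$ on $[s,t]$ \emph{small} if $\big\|\sup_{[s,t]}|N|\big\|_2\le C\sqrt\alpha\,\ell$. We write $\equiv$ for equality of stochastic differentials up to terms of the form
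\begin{equation}\label{eq:error}
O\Big(\frac{\sqrt\alpha}R\Big)\,dB+O\Big(\frac{\alpha\sigma^{-2}+|R^{-2}-\sigma^{-2}|}{\sin\pi x}\Big)\,d\tau,
\end{equation}
with $B$ a Brownian motion. Such terms may be multiplied by bounded predictable processes. Their integrals are small, by \eqref{eq:moments} and the inequalities of Doob and Minkowski.

\begin{lem}\label{lem:fast}
Let $h$ be continuous on $(0,1)$ with $|h(x)|\le1/\sin\pi x$. For $w\in\R$ put
\[
f_w(x)=h(x)\one_{\{x<w\}}-\int_0^1h(z)\one_{\{z<w\}}m(z)\,dz .
\]
Let $w(\cdot)$ be an $\mathcal F_s$-measurable Lipschitz function on $[s,t]$ with $|w'|\le C\sigma^{-2}$. Then the process $\int_s^\cdot f_{w(\tau)}(x(\tau))\,\sigma^{-2}\,d\tau$ is small. The same holds with $\sigma'/\sigma$ in place of $\sigma^{-2}$.
\end{lem}

\begin{proof}
Define $g(w,x)$ by $g(w,1/2)=0$ and $\partial_xg(w,x)=m(x)^{-1}\int_0^xf_w\,m$, so that $\mathcal Gg=f_w$. Since $|f_w|\le C/\sin\pi x$ and $\int_0^1f_w\,m=0$, both $\partial_xg$ and $g$ are bounded.

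The function $g$ is constant in $w$ on $(-\infty,0]$ and on $[1,\infty)$. For $w\in(0,1)$,
\[
|\partial_wg(w,x)|=\Big|h(w)m(w)\int_{1/2}^x\frac{\one_{\{z>w\}}-F(z)}{m(z)}\,dz\Big|
\le2\sin(\pi w)\Big(\int_0^w\frac Fm+\int_w^1\frac{1-F}m\Big)\le C .
\]
It\^o's formula for $g(w(\tau),x(\tau))$ reads
\begin{equation}\label{eq:corrector}
\frac{f_w(x)}{R^2}\,d\tau=4\pi\alpha\,\big(dg-\partial_wg\;w'\,d\tau\big)-\sqrt{8\pi\alpha}\;\frac{\partial_xg}R\,dB^x .
\end{equation}
The integral of the right-hand side is small, and $f_w(x)R^{-2}d\tau\equiv f_w(x)\sigma^{-2}d\tau$.

To justify the use of It\^o's formula, first average $g(\cdot,x)$ over $[w-\eta,w]$. The result is $C^1$ in $w$ and $C^2$ in $x$, and it obeys the same bounds. Then let $\eta\to0$ in the resulting estimate, using dominated convergence and the left-continuity of $f_w(x)$ in $w$.

The last claim follows by integrating by parts against $(1-2\tau)/2$.
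\end{proof}

\subsection{The slow variable}

Let $Z=Z^{(s)}$ solve \eqref{eq:sde} with any skewness $q\ge q(\alpha,\theta)$, so that $\beta\ge\beta_0$. Put
\[
v=\frac{X+Z}S,\qquad y=\frac XS=x+O(\alpha^2),\qquad J=\one_{\{Z>0\}}=\one_{\{y<v\}} .
\]

\begin{lem}\label{lem:slow}
We have $0<v<1$ on $[s,t]$. There are a non-decreasing process $A$ and a small process $N$ such that
\begin{equation}\label{eq:slow}
dv=\Big[(J-v)\frac{\sigma'}\sigma+(2J-1)\frac{\lambda\cot\pi x}{4\sigma^2}\Big]d\tau+dA+dN .
\end{equation}
\end{lem}

\begin{proof}
During a positive excursion of $Z$, the process $Y-Z$ is constant, and it equals the value of $Y$ at the start of the excursion. So $Z<Y$. In the same way $Z>-X$. Hence $0<v<1$.

The martingale part of $S$ has quadratic variation $\frac{1-\cos\alpha}{\pi\alpha}\,d\tau=O(\alpha)\,d\tau$. Also $\sigma'/\sigma=\frac1{2\sigma^2}-\frac1{1-\tau}$ and $\cos(\alpha x)-\cos(\alpha(1-x))=O(\alpha^2)$. Therefore \eqref{eq:dX} and \eqref{eq:dY} give
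\begin{equation}\label{eq:equiv}
\frac{dS}S\equiv\frac{\sigma'}\sigma\,d\tau,\qquad\frac{\alpha\,dX}S\equiv\frac{\cot\pi x}{2\sigma^2}\,d\tau,\qquad\frac{\alpha\,dY}S\equiv-\frac{\cot\pi x}{2\sigma^2}\,d\tau .
\end{equation}
Put $U=X+Z-\beta_0|Z|$ and $u=U/S$. Then $|u-v|\le|\beta_0|=O(\alpha)$. By \eqref{eq:tanaka},
\[
dU=J\,dS-\beta_0\big(J\,dY+(1-J)\,dX\big)+(\beta-\beta_0)\,dL .
\]
Both $d\langle U\rangle$ and $d\langle S\rangle$ are $O(\alpha)\,d\tau$. So the second-order terms in It\^o's formula for $u$ are $O(\alpha R^{-2})\,d\tau$, and
\[
du\equiv(J-u)\frac{dS}S-\beta_0\,\frac{J\,dY+(1-J)\,dX}S+(\beta-\beta_0)\frac{dL}S .
\]
Insert \eqref{eq:beta} and \eqref{eq:equiv}, and replace $u$ by $v$. This gives \eqref{eq:slow} with $dA=(\beta-\beta_0)\,dL/S$.
\end{proof}

\subsection{Comparison with the averaged flow}

We abbreviate $\psi(t)=\psi_\theta(t,x(t))$. The next estimate says that the signs of the solutions can be read off from this explicit function of the excursion.

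\begin{prop}\label{prop:compare}
If $q\ge q(\alpha,\theta)$, then
\[
\E\Leb\big\{(s,t):s<t,\ \psi(s)>\psi(t),\ Z^{(s)}(t)\le0\big\}\le C\sqrt\alpha .
\]
If $q\le q(\alpha,\theta)$, then the same bound holds for the set where $s<t$, $\psi(s)<\psi(t)$ and $Z^{(s)}(t)\ge0$.
\end{prop}

\begin{proof}
Reflecting the cone exchanges $X$ and $Y$ and replaces $(x,Z,q)$ by $(1-x,-Z,1-q)$. We have $q(\alpha,\pi-\theta)=1-q(\alpha,\theta)$ and $\psi_{\pi-\theta}(t,1-x)=1-\psi_\theta(t,x)$. So it suffices to prove the first claim.

Fix $s<t$ and let $\bar v(\tau)=\Psi_{s,\tau}(x(s))$. By Lemma \ref{lem:geom}, $\psi(s)>\psi(\tau)$ if and only if $x(\tau)<\bar v(\tau)$. We will bound
\[
\mathcal E=\int_s^t\one\big\{x(\tau)<\bar v(\tau),\ Z^{(s)}(\tau)\le0\big\}\,\frac{d\tau}{\sigma^2}.
\]

\emph{Step 1: a barrier.} Let $\eps\in[\sqrt\alpha,1]$ and $K=1+|\lambda|$. Note that $|y-x|<\eps$. Let $w$ solve
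\[
w'=\bar b(\tau,w)-9K\eps\,\sigma^{-2},\qquad w(s)=\max(x(s)-2\eps,0),
\]
until it reaches $0$, and let it stay at $0$ afterwards. It is $\mathcal F_s$-measurable, $|w'|\le C\sigma^{-2}$, and $w\le\bar v$.

By Lemma \ref{lem:geom} and the concavity of $\sigma$, we have $\partial_x\Psi_{\tau,\tau'}\le C\omega$ for $s\le\tau\le\tau'\le t$. Hence the derivative of $\tau\mapsto\Psi_{\tau,\tau'}(w(\tau))$ is at least $-C\omega\eps\sigma^{-2}$. Integrating over $[s,\tau']$ gives
\begin{equation}\label{eq:gap}
0\le\bar v-w\le C\eps\omega\ell\qquad\text{on }[s,t].
\end{equation}

\emph{Step 2: a good event.} Define
\[
\chi_1(\tau,x)=\frac{\one\{w-2\eps\le x<w+2\eps\}}{\sin\pi x},\qquad\chi_2(\tau,x)=\one\{w-\eps\le x<\bar v\}.
\]
Let $\bar\chi_1(\tau)$ and $\bar\chi_2(\tau)$ be their averages against $m$. Then $\bar\chi_1\le8\eps$, and $\bar\chi_2\le C\eps\omega\ell$ by \eqref{eq:gap}. With $N$ as in Lemma \ref{lem:slow}, and with all functions evaluated at $x=x(\tau)$, put
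\[
N_1=N+\int_s^\cdot\big(b(\tau,w,x)-\bar b(\tau,w)\big)\,d\tau-K\int_s^\cdot(\chi_1-\bar\chi_1)\frac{d\tau}{\sigma^2},\qquad
N_2=\int_s^\cdot(\chi_2-\bar\chi_2)\frac{d\tau}{\sigma^2}.
\]
Both processes are small by Lemma \ref{lem:fast}, with constants that do not depend on $\eps$. So the event $G_\eps$ that $|N_1|<\eps/2$ and $|N_2|<\eps$ on $[s,t]$ satisfies
\[
\P(G_\eps^c)\le C\alpha\ell^2/\eps^2 .
\]

\emph{Step 3: on $G_\eps$ we have $v>w$ on $[s,t]$.} Suppose not, and let $\tau_2$ be the first time at which $v=w$. Since $v>0$, the barrier is positive on $[s,\tau_2]$. Thus $v(s)-w(s)=y(s)-x(s)+2\eps>\eps$. Let $\tau_1$ be the last time before $\tau_2$ at which $v-w=\eps$.

On $[\tau_1,\tau_2]$ we have $0\le v-w\le\eps$. There $J=\one_{\{x<w\}}$, unless $w-2\eps\le x<w+2\eps$. So the bracket in \eqref{eq:slow} is at least
\[
b(\tau,w,x)-K(\eps+\chi_1)\sigma^{-2}.
\]
As $A$ is non-decreasing and $\bar\chi_1\le8\eps$, we get on this interval
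\[
d(v-w)\ge dN_1+K(9\eps-\eps-\bar\chi_1)\,\sigma^{-2}\,d\tau\ge dN_1 .
\]
Hence $-\eps\ge N_1(\tau_2)-N_1(\tau_1)>-\eps$, a contradiction.

\emph{Step 4: conclusion.} On $G_\eps$, the inequality $Z^{(s)}(\tau)\le0$ implies $y\ge v>w$, and so $x>w-\eps$. Therefore
\[
\mathcal E\le\int_s^t\chi_2\,\sigma^{-2}\,d\tau\le C\eps\omega\ell^2\qquad\text{on }G_\eps .
\]
For $\eps>1$ this bound holds trivially, since $\mathcal E\le\ell$. Thus $\P(\mathcal E>C\eps\omega\ell^2)\le C\alpha\ell^2/\eps^2$ for all $\eps\ge\sqrt\alpha$. Integrating over $\eps\ge\sqrt\alpha\,\ell$ gives
\[
\E[\mathcal E]\le C\sqrt\alpha\,\omega\ell^3 .
\]
Now integrate over $0<s<t<1$. The function $\omega\ell^3$ is integrable, because $\ell\le C\log\omega$. On the left, each pair $(s,\tau)$ receives the weight $(1-\tau)/\sigma(\tau)^2\ge1$. The claim follows.
\end{proof}

\section{The skew Brownian permuton near $\rho=-1$}\label{sec:proofs}

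We keep the notation and the conventions of Section \ref{sec:thin}.

\subsection{The upper bound}

Let $\bm\mu^*=(\Id,\psi)_*\Leb$. We first show that
\begin{equation}\label{eq:emp}
\big\|F_{\bm\mu^*}(a,c)-F_{\nu_\theta}(a,c)\big\|_2\le C\sqrt\alpha\qquad\text{for all }a,c\in[0,1].
\end{equation}
We may assume $c\in(0,1)$. By Lemma \ref{lem:geom}, the level set $\{\psi_\theta=c\}$ is the graph of a deterministic trajectory $w_c$ of $\Psi$, and $F_{\nu_\theta}(a,c)=\int_0^aF(w_c)\,d\tau$. Put
\[
I(t)=\int_{1/2}^t\big(\one_{\{x<w_c\}}-F(w_c)\big)\frac{d\tau}{\sigma^2}.
\]
Lemma \ref{lem:fast} gives $\|I(t)\|_2\le C\sqrt\alpha\,(1+|\log\sigma(t)|)$. The difference in \eqref{eq:emp} equals
\[
\int_0^a\sigma^2\,dI=\sigma(a)^2I(a)-\int_0^a(1-2t)I(t)\,dt,
\]
and \eqref{eq:emp} follows.

Now take $q=q(\alpha,\theta)$ and put $\widetilde\varphi(t)=\Leb\{s:\psi(s)<\psi(t)\}$. For fixed $s\ne t$ we have $\psi(s)\neq\psi(t)$ a.s., because $(x(s),x(t))$ has a density. By \eqref{eq:phi}, \eqref{eq:inv} and both parts of Proposition \ref{prop:compare},
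\[
\E\int_0^1|\varphi-\widetilde\varphi|\,dt\le C\sqrt\alpha .
\]
The law of $\psi$ under Lebesgue measure has no atoms, and its distribution function is $F_{\bm\mu^*}(1,\cdot)$. Hence
\[
\int_0^1|\widetilde\varphi-\psi|\,dt=\int_0^1|F_{\bm\mu^*}(1,c)-c|\,dc .
\]
With \eqref{eq:emp}, this yields the following pathwise description of the permuton:
\begin{equation}\label{eq:pathwise}
\E\int_0^1\big|\varphi(t)-\psi_\theta(t,x(t))\big|\,dt\le C\sqrt\alpha .
\end{equation}
The $L^1$ distance between $F_{\bm\nu_{\alpha,\theta}}$ and $F_{\bm\mu^*}$ is at most $\int_0^1|\varphi-\psi|\,dt$. So \eqref{eq:emp} and \eqref{eq:pathwise} prove the upper bound in Theorem \ref{thm:rate}.

\subsection{The lower bound}

On a time interval of length $\delta$, the fluctuations of the fast variable have order $\sqrt{\alpha\delta}$, while the error in \eqref{eq:pathwise} typically has order $\sqrt\alpha\,\delta$. We use this with $\delta$ small but fixed. The constants $c,C$ below do not depend on $\delta$.

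By \eqref{eq:pathwise} there is a deterministic interval $H\subset[1/3,2/3]$ of length $\delta$ such that
\[
\E\int_H|\varphi-\psi|\,dt\le C\sqrt\alpha\,\delta .
\]
Let $k:[0,1]\to[0,1]$ be smooth, supported in $H$, equal to $1$ on the middle half of $H$, and such that $|k'|\le C/\delta$. Put $\bar\psi(t)=\int_0^1\psi_\theta(t,x)m(x)\,dx$ and
\[
\Delta=\int k(t)\,c\;(\bm\nu_{\alpha,\theta}-\nu_\theta)(dt,dc)=\int_Hk\,(\psi-\bar\psi)\,dt+\int_Hk\,(\varphi-\psi)\,dt .
\]
Integration by parts gives $\Delta=\iint k'(a)\,(F_{\bm\nu_{\alpha,\theta}}-F_{\nu_\theta})(a,c)\,da\,dc$. Hence
\begin{equation}\label{eq:delta}
|\Delta|\le C\delta^{-1}\dist(\bm\nu_{\alpha,\theta},\nu_\theta).
\end{equation}

Define $g(t,x)$ by $g(t,1/2)=0$ and $\partial_xg=m(x)^{-1}\int_0^x(\psi_\theta(t,\cdot)-\bar\psi(t))\,m$. For $t\in[1/3,2/3]$ the functions $\psi_\theta$ and $\partial_t\psi_\theta$ are bounded, and hence so are $g$, $\partial_xg$ and $\partial_tg$. Since $\psi_\theta(t,\cdot)$ is not constant, compactness in $(t,\theta)$ gives $\int_0^1(\partial_xg)^2\,m\ge c$.

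Apply It\^o's formula to $k\sigma^2g$, as in \eqref{eq:corrector}. Since $\int|k'|\le C$,
\[
\int_Hk\,\frac{\sigma^2}{R^2}\,(\psi-\bar\psi)\,dt=O(\alpha)-\sqrt{8\pi\alpha}\;\mathcal N,\qquad\mathcal N=\int_H\frac{k\sigma^2\partial_xg}R\,dB^x .
\]
By \eqref{eq:moments} and the independence of $R(t)$ and $x(t)$, we have $\E[\mathcal N^2]\ge c\delta$. By \eqref{eq:moments} and the Burkholder--Davis--Gundy inequality, $\E[\mathcal N^4]\le C\delta^2$. H\"older's inequality gives
\[
\E|\mathcal N|\ge\E[\mathcal N^2]^{3/2}\,\E[\mathcal N^4]^{-1/2}\ge c\sqrt\delta .
\]
Removing the factor $\sigma^2/R^2$ costs at most $C\sqrt\alpha\,\delta$ in $L^1$. Therefore
\[
\E|\Delta|\ge\sqrt\alpha\,(c\sqrt\delta-C\delta)-C\alpha .
\]
Fix $\delta$ with $C\delta\le c\sqrt\delta/2$, take $\alpha$ small, and use \eqref{eq:delta}. This completes the proof of Theorem \ref{thm:rate}.\qed

\subsection{The closure of the family}

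\begin{proof}[Proof of Theorem \ref{thm:main}]
Continuity at points with $\alpha>0$ is Proposition \ref{prop:cont}. Continuity at $(0,\theta)$ for $\theta\in(0,\pi)$ follows from Theorem \ref{thm:rate} and the continuity of $\theta\mapsto\nu_\theta$.

It remains to treat two corners. Let $(\alpha_n,\theta_n)\to(0,\pi)$, where we may assume $\alpha_n>0$. Fix $\theta\in(0,\pi)$. For large $n$ we have $q(\alpha_n,\theta_n)\ge q(\alpha_n,\theta)$. By \eqref{eq:inv} and the first part of Proposition \ref{prop:compare}, the expected inversion density of $\bm\nu_{\alpha_n,\theta_n}$ is at least
\[
2\,\E\Leb\{(s,t):s<t,\ \psi(s)>\psi(t)\}-C\sqrt{\alpha_n}.
\]
By \eqref{eq:emp}, $\bm\mu^*\to\nu_\theta$ in probability. So this lower bound tends to the inversion density $\theta/\pi$ of $\nu_\theta$. As $\theta<\pi$ is arbitrary, the expected inversion density tends to $1$.

The inversion density is continuous on the compact space of permutons, and it equals $1$ only at $\nu_\pi$. Thus $\bm\nu_{\alpha_n,\theta_n}\to\nu_\pi$. The corner $(0,0)$ is symmetric.
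\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first claim is Proposition \ref{prop:cont}. For the second, \eqref{eq:param} gives
\[
(2q_n-1)\sqrt{\frac{1-\rho_n}{1+\rho_n}}=\tan\Big(\Big(1-\frac{\alpha_n}\pi\Big)\Big(\theta_n-\frac\pi2\Big)\Big).
\]
As $\alpha_n\to0$, this tends to $-\cot\theta$ if and only if $\theta_n\to\theta$. The $\nu_\theta$ are deterministic and pairwise distinct, so the claim follows from Theorem \ref{thm:main}.

For the third claim, the image of $[0,\pi]^2$ is compact and the laws with $\alpha>0$ are dense in it. So it is the closure. The sides $\theta=0$ and $\theta=\pi$ are sent to the two diagonals.

On the rest of the square the map is injective and avoids the diagonals. Indeed, the laws with $\alpha>0$ are distinct by \cite{BG}. They are not diagonals, since $\overline D_\alpha>0$ implies $0<\P(Z^{(s)}(t)>0)<1$. The $\nu_\theta$ with $\theta\in(0,\pi)$ are distinct and have densities, whereas $\bm\mu_{\rho,q}$ is carried by a graph. So the closure is homeomorphic to a square with two opposite sides collapsed to points, which is a closed disc.

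Finally, Mallows permutons have bounded densities \cite{Starr}. Every permuton in the closure is either singular or has the unbounded density \eqref{eq:dens}.
\end{proof}

\appendix

\section{The density of Brownian excursions in cones}\label{app}

We record some standard facts, keeping track of the dependence on the angle. Let $\alpha\in(0,\pi]$ and $p=\pi/\alpha$. For $w=re^{i\phi}\in\mathcal C_\alpha$ put
\[
H_\alpha(w)=r^p\sin(p\phi),\qquad G_t(w)=t^{-p-1}H_\alpha(w)\,e^{-r^2/2t},\qquad c_\alpha=\frac{2^{1-p}}{\alpha\,\Gamma(p+1)} .
\]
The excursion $W$ is the limit of the Brownian bridge of duration one from $z$ to $z'$, conditioned to stay in $\mathcal C_\alpha$, as $z,z'\to0$ (see \cite[Section 3]{MS}). For $\alpha=\pi$, its imaginary part is a normalized Brownian excursion.

Fix $0<a<b<1$. Let $B$ be a planar Brownian motion on $[a,b]$ with $B(a)=0$. Let $\mathbb Q$ be the image of $d^2z\otimes\P$ under $(z,B)\mapsto z+B$.

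\begin{prop}\label{prop:app}
The law of $W|_{[a,b]}$ has density
\[
D_\alpha(w)=c_\alpha\,G_a(w(a))\,G_{1-b}(w(b))\,\one\{w([a,b])\subset\mathcal C_\alpha\}
\]
with respect to $\mathbb Q$. The density $\overline D_\alpha(B)=\int D_\alpha(z+B)\,d^2z$ of its increments is positive, and it is continuous in $\alpha\in(0,\pi]$ as an element of $L^1$. The variable $W(t)$ has density proportional to $H_\alpha(w)^2e^{-|w|^2/(2t(1-t))}$. On $(0,1)$, for a planar Brownian motion $\widetilde B$,
\begin{equation}\label{eq:W}
dW=d\widetilde B+\Big(\nabla\log H_\alpha(W)-\frac W{1-t}\Big)dt .
\end{equation}
\end{prop}

\begin{proof}
The heat kernel of the cone, with killing at the boundary, is
\[
K_t(z,w)=\frac2{\alpha t}\,e^{-(|z|^2+|w|^2)/2t}\sum_{j\ge1}I_{jp}\Big(\frac{|z||w|}t\Big)\sin(jp\arg z)\sin(jp\arg w).
\]
Its first term gives $K_t(z,w)\sim c_\alpha H_\alpha(z)G_t(w)$ as $z\to0$. On paths that stay in the cone, the conditioned bridge has density $K_a(z,w(a))K_{1-b}(w(b),z')/K_1(z,z')$, and this tends to $D_\alpha$. We have $\int G_s(w)K_t(w,\cdot)\,d^2w=G_{s+t}$ and $c_\alpha\int G_tG_{1-t}=1$. So $D_\alpha$ is a probability density, and Scheff\'e's lemma gives the first claim.

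It follows that $W(t)$ has density $c_\alpha G_tG_{1-t}$ and that $W$ is the Doob transform of killed Brownian motion by $G_{1-t}$. This gives \eqref{eq:W}. Any path can be translated into the cone, so $\overline D_\alpha>0$.

Finally, $\mathbb Q$-almost every path either stays in $\mathcal C_\alpha$ or leaves its closure. Indeed, for fixed increments, the other starting points lie on the boundary of a convex set. Hence $\alpha_n\to\alpha$ implies $D_{\alpha_n}\to D_\alpha$ almost everywhere. By Scheff\'e's lemma the convergence holds in $L^1(\mathbb Q)$, and so $\overline D_{\alpha_n}\to\overline D_\alpha$ in $L^1$.
\end{proof}

\end{document}
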